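# A finite integrability test for evolution equations with constant separant

Claude

*Autonomous unpublished manuscript*

**Abstract.** The canonical conservation laws form an infinite sequence of necessary integrability conditions for the equations $u_t=u_n+F(x,u,\dots,u_{n-1})$. We prove that for every order $n$ a finite number $N(n)$ of these conditions implies all the others. For even $n$ we show that $2n-2\le N(n)\le 4n^2-6n$ and list all equations that pass the test: up to point transformations they are linear or of Burgers type. The function $F$ is an arbitrary analytic function and may depend on $x$. The lower bound is exact for $n=4$, and for every even $n\ge4$ it is exact in the class of polynomial equations without $u_{n-1}$.

## Introduction

We study evolution equations with constant separant,
$$u_t=K,\qquad K=u_n+F(x,u,u_1,\dots,u_{n-1}),\qquad u_i=\partial^iu/\partial x^i,\quad n\ge2. \tag{0.1}$$
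If such an equation has generalized symmetries of arbitrarily high order, then all its canonical densities $\rho_0,\rho_1,\dots$ are conserved [2,3]. In practice only finitely many of these conditions can be checked, so one needs to know where to stop.

Meshkov and Sokolov [1] classified the integrable equations (0.1) of orders 2, 3 and 5. Their proofs show that two conditions suffice for $n=2$, six for $n=3$, and ten for $n=5$ when $F$ does not depend on $x$. Each of these numbers comes from a separate computation. General second order equations were classified in [5]. For autonomous fourth order equations see [3] and the references in [8].

Equations of arbitrary order were treated by Sanders and Wang [6,7]. They assume that the equation is scaling invariant and has a higher symmetry. We make neither assumption and use only a finite part of the canonical series.

In Section 1 we prove that a finite test exists in every order (Theorem 1). In Section 2 we give an explicit length of the test for every even order, together with the list of equations that pass it (Theorem 2). In Section 3 we prove the lower bound $2n-2$ and find two cases in which it is exact (Theorem 3). For odd $n$ our proof gives no explicit value of $N(n)$. We also do not know whether $N(n)=2n-2$ for all even $n$.

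Several tools come from earlier work. The canonical densities are computed by the method of [4], in the form of [1, Appendix 3]. The symbolic method is that of [6,8]. The polynomials $G_s$ of Section 2.2 were studied by Beukers [9], who also applied height estimates to their roots. The weights in Section 2.3 are the level grading of [10].

## 1. Integrability conditions

### 1.1. Canonical conservation laws

All considerations are local. The function $F$ is holomorphic in a polydisc, which we shrink when necessary. Let $\mathcal A$ be the algebra of polynomials in $u_n,u_{n+1},\dots$ with coefficients holomorphic in this polydisc. We write $D$ and $D_t$ for the total derivatives, and $f\sim g$ if $f-g\in D\mathcal A$. A density $f\sim0$ is called trivial. This is equivalent to $\delta f/\delta u=0$ [13].

If $f=D\theta$, then
$$\frac{\partial\theta}{\partial u_j}=\sum_{i\ge0}(-D)^i\frac{\partial f}{\partial u_{j+1+i}},\qquad \frac{\partial\theta}{\partial x}=f-\sum_j u_{j+1}\frac{\partial\theta}{\partial u_j}. \tag{1.1}$$

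Put $a_j=\partial K/\partial u_j$. For a series $R=\lambda+\sum_{k\ge0}\rho_k\lambda^{-k}$ put
$$K_*[R]=\sum_{j=0}^n a_j(D+R)^j(1).$$
The canonical densities $\rho_k$ and fluxes $\theta_k$ are defined by
$$K_*[R]=\lambda^n+\sum_{k\ge0}\theta_k\lambda^{-k}, \tag{1.2}$$
$$D_t\rho_k=D\theta_k. \tag{$C_k$}$$
The coefficient of $\lambda^{n-1-k}$ in (1.2) expresses $n\rho_k-\theta_{k-n+1}$ through the $a_j$ and $\rho_0,\dots,\rho_{k-1}$. Here $\theta_i=0$ for $i<0$. The solvability of $(C_k)$ for $\theta_k\in\mathcal A$ is an integrability condition. We say that the equation *passes the test of length $N$* if $C_0,\dots,C_{N-1}$ hold.

A substitution $\lambda\to\lambda+c_0+c_1\lambda^{-1}+\cdots$ with constant $c_i$ adds to $\rho_k$ a linear combination of $1,\rho_0,\dots,\rho_{k-1}$. By such substitutions the integration constants in the fluxes can be changed arbitrarily. Hence the conditions do not depend on these constants.

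**Lemma 1.** *The equation passes the test of length $N$ if and only if there is a series $R\in\lambda+\mathcal A[[\lambda^{-1}]]$ such that*
$$E(R):=D_tR-DK_*[R]=O(\lambda^{-N}).$$

*Proof.* If the test is passed, solve (1.2) with $\theta_k=0$ for $k\ge N$. Conversely, if $E(R)=O(\lambda^{-N})$, then the coefficients of the positive powers of $\lambda$ in $K_*[R]$ are constants. A substitution of $\lambda$ brings $K_*[R]$ to the form (1.2). $\square$

### 1.2. Admissible transformations

**Lemma 2.**

(a) *The test of length $N$ is invariant under point transformations $u=\varphi(x,\tilde u)$, shifts of $x$, and scalings $x\to cx$, $t\to c^nt$.*

(b) *Let $K=DQ$. If (0.1) passes the test, then so does the potential equation $w_t=Q(x,w_1,\dots,w_n)$, where $w_1=u$, and the two equations have equivalent densities. Conversely, if the potential equation passes the test with densities that do not involve $w$, then (0.1) passes it.*

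(c) *Let $F$ depend holomorphically on a parameter $\varepsilon$ in a disc, and let the test be passed for $\varepsilon\ne0$. Then it is passed for $\varepsilon=0$, and the densities and fluxes can be chosen holomorphic in $\varepsilon$.*

*Proof.* (a) With $g=\partial\varphi/\partial\tilde u$ and $R=\tilde R+Dg/g$ we have $K_*[R]=\tilde K_*[\tilde R]+D_tg/g$. So $E$ does not change. Shifts and scalings are clear.

(b) Let $R$ refer to the potential equation and put $\hat R=R+D\log(R/\lambda)$. The map $R\mapsto\hat R$ is invertible, by recursion on the coefficients. The identity $K_*D=DQ_*$, where $Q_*$ is the linearization with respect to $w$, gives
$$E(\hat R)=E(R)+D\big(E(R)/R\big).$$
Now apply Lemma 1.

(c) Use induction on $k$. The expression $\delta(D_t\rho_k)/\delta u$ is holomorphic in $\varepsilon$ and vanishes for $\varepsilon\neq 0$, so it vanishes identically. By (1.1), the flux normalized to vanish at a fixed point is holomorphic in $\varepsilon$. $\square$

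### 1.3. Finiteness of the test

**Theorem 1.** *For every $n\ge2$ there is a number $N(n)$ such that each equation (0.1) passing the test of length $N(n)$ satisfies all the conditions $C_k$.*

*Proof.* Suppose that $C_0,\dots,C_{k-1}$ hold. Using (1.1) and (1.2) repeatedly, we eliminate all derivatives of the fluxes from $\delta(D_t\rho_k)/\delta u$. The result is a universal polynomial in the $u_j$, the partial derivatives of $F$, and the undifferentiated fluxes $\theta_0,\dots,\theta_{k-n+1}$. Let $P_k(F)$ be obtained from it by setting these fluxes equal to zero.

The function $\delta(D_t\rho_k)/\delta u$ does not depend on the integration constants, because changing them adds conserved densities to $\rho_k$. At any given point we can choose the constants so that all the fluxes vanish there. Hence $\delta(D_t\rho_k)/\delta u=P_k(F)$ identically.

Expand the $P_k$ in powers of $u_n,u_{n+1},\dots$. Their coefficients lie in the ring of differential polynomials in one unknown $F$ over the field $\mathbb C(x,u,\dots,u_{n-1})$, with $n+1$ commuting derivations. By the Ritt–Raudenbush theorem [12], this ring satisfies the ascending chain condition for radical differential ideals. So for some $N$ the coefficients of all the $P_k$ lie in the radical differential ideal generated by the coefficients of $P_0,\dots,P_{N-1}$.

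If $F$ passes the test of length $N$, then $P_k(F)=0$ for all $k$. Induction on $k$ gives all the conditions $C_k$. $\square$

From now on $N(n)$ denotes the least such number.

## 2. Even order equations

In the rest of the paper $n$ is even.

### 2.1. List of integrable equations

**Theorem 2.** *For an equation (0.1) of even order $n$ the following properties are equivalent near a generic point.*

1) *The equation passes the test of length $4n^2-6n$.*

2) *It satisfies all the conditions $C_k$.*

3) *It has generalized symmetries of arbitrarily high order.*

4) *A point transformation $u=\varphi(x,\tilde u)$ reduces it to one of the equations*
$$u_t=\sum_{j=0}^n c_j(x)\,u_j, \tag{2.1}$$
$$u_t=D\sum_{j=0}^n c_j(x)\,(D+u)^j(1), \tag{2.2}$$
*where $c_n=1$ and $c_0,\dots,c_{n-1}$ are arbitrary functions.*

*In particular, $N(n)\le4n^2-6n$.*

**Remark 1.** Put $\Lambda=\sum c_jD^j$. The Cole–Hopf substitution $u=z_1/z$ maps $z_t=\Lambda z$ to (2.2). The flows $z_\tau=\Lambda^kz$ give symmetries of order $kn$ for both (2.1) and (2.2). Thus 4) implies 3). The implication 3) $\Rightarrow$ 2) is known [2,3], and 2) $\Rightarrow$ 1) is obvious. It remains to prove 1) $\Rightarrow$ 4).

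### 2.2. Homogeneous equations

Give $v_j$ the weight $j+\alpha$, where $\alpha\ge0$. We call an equation
$$v_t=v_n+\Phi(v,v_1,\dots,v_{n-1}) \tag{2.3}$$
*homogeneous* if $\Phi$ has weight $n+\alpha$. For $\alpha>0$ the function $\Phi$ is a polynomial. For $\alpha=0$ it is a polynomial in $v_1,v_2,\dots$ with coefficients holomorphic in $v$. As long as the conditions hold, $\rho_k$ and $\theta_k$ can be chosen independent of $x$ and of weights $k+1$ and $k+n$. We always make this choice.

We expand all functions in powers of $v-v_0,v_1,v_2,\dots$. Here $v_0=0$ if $\alpha>0$, and $v_0$ is any point of the domain if $\alpha=0$. The expansion of $\Phi$ has no constant or linear terms.

The *symbol* $f_s(\xi_1,\dots,\xi_s)$ of the degree $s$ part of $f$ is the coefficient of $\varepsilon_1\cdots\varepsilon_s\,e^{(\xi_1+\dots+\xi_s)x}$ in $f$ evaluated at $v=v_0+\sum\varepsilon_ie^{\xi_ix}$. It is a symmetric polynomial. The degree $s$ part is trivial if and only if $f_s$ vanishes on the hyperplane $\sum\xi_i=0$.

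**Lemma 3.** *A density of degree $s\ge2$ that is conserved by $v_t=v_n$ is trivial. A conserved density of (2.3) of positive weight is either trivial or equal to $cv$; in the second case its weight is $\alpha$.*

*Proof.* Conservation by $v_t=v_n$ means that $f_s\sum\xi_i^n$ vanishes on $\sum\xi_i=0$. For even $n$ and $s\ge2$ the second factor is not identically zero there. This proves the first claim.

The nontrivial part of lowest degree of a conserved density of (2.3) is conserved by $v_t=v_n$. It is therefore equal to $cv$. The weight is then $\alpha>0$, and there are no other monomials of this weight. $\square$

Put $G_s=(\xi_1+\dots+\xi_s)^n-\xi_1^n-\dots-\xi_s^n$.

**Lemma 4.**

(a) *For $s\ge3$ the polynomial $G_s$ is irreducible. The curve $G_3=0$ is smooth.*

(b) *The roots of the equation $\zeta^n+(1-\zeta)^n=1$ are simple. For each root $\zeta\ne0,1$ there is an absolute value on $\overline{\mathbb Q}$ such that $|\zeta|>1$ and $|1-\zeta|>1$.*

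*Proof.* (a) At a singular point of $G_3=0$ we may normalize $\xi_1+\xi_2+\xi_3=1$, and then $\xi_i^{n-1}=1$ for all $i$. Four unit vectors with zero sum form two opposite pairs. So two of the $\xi_i$ are opposite, which is impossible since $n-1$ is odd. Thus the curve is smooth, and hence irreducible. For $s>3$ put $\xi_4=\dots=\xi_s=0$.

(b) A multiple root satisfies $\zeta^{n-1}=(1-\zeta)^{n-1}=1$, so $\zeta=e^{\pm\pi i/3}$. These two numbers are not roots when $n$ is even.

Roots $\zeta\neq0,1$ exist only for $n\ge4$. Suppose that $\min(|\zeta|,|1-\zeta|)\le1$ for every absolute value. Then the maximum of the two numbers is at most $1$ at the non-archimedean places, and at most $2^{1/n}$ at the archimedean ones. For the logarithmic Weil height this gives
$$h(\zeta)+h(1-\zeta)\le\frac{\log2}{n}<0.18.$$
But Zagier [11] proved that $h(\zeta)+h(1-\zeta)\ge\frac12\log\frac{1+\sqrt5}{2}>0.24$ for every algebraic $\zeta\ne0,1,e^{\pm\pi i/3}$. $\square$

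The classification rests on the following statement.

> $(P_N)$ If a homogeneous equation (2.3) has $\partial\Phi/\partial v_{n-1}=0$ and its densities $\rho_0,\dots,\rho_{N-1}$ are trivial, then $\Phi=0$.

**Proposition 1.** *Statement $(P_N)$ holds for $N=4n^2-6n$.*

*Proof.* Write $\rho_k=Df_k$, where $f_k$ has weight $k$ and $f_0=0$. Then $\theta_k=D_tf_k$. Put $W=\exp\sum_{k<N}f_k\lambda^{-k}$. Since $R=\lambda+DW/W+O(\lambda^{-N})$, equation (1.2) gives
$$(D_t+\lambda^n)W-\sum_{j=0}^n a_j(D+\lambda)^jW=O(\lambda^{n-1-N}). \tag{2.4}$$

Let $W_r$ be the symbol of the degree $r$ part of $W$ at $\lambda=1$. It is a power series in $\xi_1,\dots,\xi_r$. By homogeneity, the right side of (2.4) contributes to the symbol of degree $r$ only terms of order at least $N+1-r\alpha$ in $\xi$.

Suppose that $\Phi\ne0$, and let $s\ge2$ be the lowest degree in its expansion. The polynomial $\Phi_s$ has degree $d=n-(s-1)\alpha$. The series $W-1$ has no terms of degree less than $s-1$. So the degree $s-1$ part of (2.4) is
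$$G_sW_{s-1}+\Phi_s=O(\xi^{N+1+d-n}),\qquad \xi_s=1. \tag{2.5}$$

The polynomial $G_s$ does not divide $\Phi_s$. Indeed, otherwise $\Phi_s=cG_s$ with $c\neq0$, since $d\le n$. Then $\Phi_s$ contains $\xi_1^{n-1}\xi_2$, and $\Phi$ depends on $v_{n-1}$.

**Case $s\ge3$.** By Lemma 4, $G_s$ and $\Phi_s$ are coprime. They remain coprime on a generic projective plane through the point $(0:\dots:0:1)$. By (2.5), the intersection multiplicity of the two curves at this point is at least $N+1+d-n$. Bézout's theorem gives $N+1+d-n\le nd$, so $N\le n^2-1$. This is a contradiction.

**Case $s=2$.** Put $\chi=-\Phi_2/G_2$. This is a symmetric homogeneous rational function. We have $G_2(\xi,1)=n\xi+\cdots$. Hence (2.5) shows that $\chi(\xi,1)$ is regular at $\xi=0$ and that
$$W_1(\xi)=\chi(\xi,1)+O(\xi^{N-\alpha}).$$
In particular, $\Phi_2$ is divisible by $\xi_1\xi_2$, and the reduced denominator of $\chi$ has degree at most $n-2$.

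The degree 2 part of (2.4) now reads
$$G_3W_2+H=O(\xi^{N+1-2\alpha}),\qquad \xi_3=1, \tag{2.6}$$
where
$$\begin{aligned}H={}&\Phi_3+\Phi_2(\xi_1,\xi_2+\xi_3)\chi(\xi_2,\xi_3)+\Phi_2(\xi_2,\xi_1+\xi_3)\chi(\xi_1,\xi_3)\\&-\Phi_2(\xi_1,\xi_2)\chi(\xi_1+\xi_2,\xi_3).\end{aligned} \tag{2.7}$$
On the curve $\Gamma:\ G_3=0$ we have $G_2(\xi_i,\xi_j)=-G_2(\xi_i+\xi_j,\xi_k)$. Therefore
$$H|_\Gamma=\Phi_3-\sum_{\rm cyclic}\Phi_2(\xi_i,\xi_j)\,\chi(\xi_i+\xi_j,\xi_k). \tag{2.8}$$

Multiply (2.8) by its three denominators. We get a form of degree at most $4n-6-2\alpha$. By (2.6), it vanishes along $\Gamma$ at $(0:0:1)$ to order at least $N+1-2\alpha$. This order exceeds $n(4n-6-2\alpha)$. By Bézout's theorem, $H=0$ on $\Gamma$.

On the other hand, $\chi$ is not a polynomial, and $G_2(1,-1)\neq0$. So the set
$$Z=\{\zeta:\ \chi\text{ has a pole at }(\zeta,1-\zeta)\}$$
is not empty. It consists of roots $\zeta\ne0,1$ of the equation in Lemma 4(b). Since these roots are simple, $\Phi_2(\zeta,1-\zeta)\ne0$ for $\zeta\in Z$.

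Fix $\zeta\in Z$ and an absolute value with $|\zeta|>1$ and $|1-\zeta|>1$. Let $\eta$ be an element of $Z$ of maximal absolute value. The point
$$(\xi_1,\xi_2,\xi_3)=\big(\eta\zeta,\ \eta(1-\zeta),\ 1-\eta\big)$$
lies on $\Gamma$, because $G_2(\xi_1,\xi_2)=G_2(\xi_1+\xi_2,\xi_3)=0$ there. The term $\Phi_2(\xi_1,\xi_2)\chi(\xi_1+\xi_2,\xi_3)$ of (2.8) has a pole at this point.

The other two terms contain $\chi(1-\xi_1,\xi_1)$ and $\chi(1-\xi_2,\xi_2)$. They are regular at this point, since $|\xi_1|,|\xi_2|>|\eta|$ implies $\xi_1,\xi_2\notin Z$. Thus $H\ne0$ on $\Gamma$, a contradiction. $\square$

**Lemma 5.** *Assume $(P_N)$, and let a homogeneous equation pass the test of length $N$.*

(a) *If $\alpha=0$, then a transformation $v=\varphi(z)$ reduces it to $z_t=z_n$.*

(b) *If $\alpha>0$ and $\Phi\ne0$, then $\alpha=1$ and the equation is $v_t=c^{-1}D(D+cv)^n(1)$ with $c\ne0$.*

*Proof.* (a) The only term of $\Phi$ containing $v_{n-1}$ has the form $h(v)v_1v_{n-1}$. The transformation $v=\varphi(z)$ replaces $h$ by $\kappa\varphi''/\varphi'+h(\varphi)\varphi'$, where $\kappa=n$ for $n>2$ and $\kappa=1$ for $n=2$. Choose $\varphi$ so that this expression vanishes. The densities are trivial by Lemma 3, and $(P_N)$ applies.

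(b) For $\alpha>0$ a trivial density of weight 1 is zero. So the triviality of $\rho_0=-a_{n-1}/n$ already implies $\partial\Phi/\partial v_{n-1}=0$. By $(P_N)$, some $\rho_k$ with $k<N$ is nontrivial. By Lemma 3, $v$ is conserved and $\alpha=k+1$.

The potential equation for $w$, where $w_1=v$, is nonlinear and homogeneous, with $w$ of weight $\alpha-1$. Its densities are trivial, since $v=Dw$. For $\alpha>1$ this contradicts $(P_N)$.

For $\alpha=1$, part (a) shows that some function $z=f(w)$ satisfies $z_t=z_n$. The coefficient of $w_1w_{n-1}$ in the potential equation is $\kappa f''/f'$, and it is constant. Hence we may take $f=e^{cw}$, which gives the stated equation. $\square$

### 2.3. Proof of the main theorem

Theorem 2 follows from Proposition 1 and the next statement.

**Proposition 2.** *Let $N\ge n$, and assume $(P_N)$. Then every equation (0.1) passing the test of length $N$ is point equivalent to (2.1) or (2.2) near a generic point.*

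*Proof.* Let $0\le b\le n-1$. Give $u_j$ the weight $j-b$ for $j>b$, and give the other variables weight zero. We say that the equation has *type $b$* if $F$ is a polynomial in $u_{b+1},\dots,u_{n-1}$ of weight at most $n-b$. Then $F=F_0+F_1+\cdots$, where $F_i$ has weight $n-b-i$. Every equation has type $n-1$. We shall lower the type to zero.

Fix values $p$ of the variables $x,u_0,\dots,u_{b-1}$, and let $x_0$ be the value of $x$. Let $U(x)$ be the polynomial of degree less than $b$ whose derivatives at $x_0$ take the chosen values. For $b=0$ put $U=0$. We use the rescalings
$$x=x_0+\varepsilon y,\qquad t=\varepsilon^n\tau,\qquad u=U(x)+\varepsilon^{b-\alpha}w. \tag{2.9}$$
Here $\alpha\ge0$ is rational, and $\alpha<1$ if $b\ge1$. In each use the new equation is holomorphic in a root of $\varepsilon$. Its limit as $\varepsilon\to0$ has the form $w_\tau=w_n+F^\circ(w_b,w_{b+1},\dots)$, and $v=w_b$ satisfies a homogeneous equation with $\Phi=D^bF^\circ$.

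By Lemma 2(a,c), the limit passes the test. We claim that the equation for $v$ passes it too. Let $b\ge1$, and suppose that $\rho_k$ depends only on $v,v_1,\dots$ and has weight $k+1$. For $f=D_\tau\rho_k$ we have
$$(-D)^b\,\frac{\delta f}{\delta v}=\frac{\delta f}{\delta w}=0.$$
Since $\delta f/\delta v$ has positive weight, it vanishes. So $\theta_k$ can also be chosen to depend only on $v,v_1,\dots$. The claim follows by induction and Lemma 2(b).

**Step 1. We may assume that $F_0=0$.**

Take $\alpha=0$ in (2.9). Then $F^\circ=F_0(p;\cdot)$.

Let $b\ge1$. By Lemma 5(a), $v=\varphi(z)$ with $z_\tau=z_n$. The function $v$ is a conserved density, so $\varphi$ is affine by Lemma 3. Hence $D^bF^\circ=0$, and $F^\circ=0$ for every $p$.

Let $b=0$. Choose a transformation $u=\varphi(x,\tilde u)$ as in the proof of Lemma 5(a), with $x$ as a parameter. It preserves the type and removes the term with $u_1u_{n-1}$ from $F_0$. Then $F_0=0$ by Lemma 3 and $(P_N)$.

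**Step 2. If $F_0=0$, then $F$ is a polynomial in $u_b$.**

Suppose that $F_l$ is a polynomial in $u_b$ for all $l<i$. Take $\alpha=0$ in (2.9) and expand the equation:
$$w_\tau=w_n+\varepsilon K_1+\varepsilon^2K_2+\cdots.$$
Let $\mathcal P$ be the ring of polynomials in $y,w,w_1,\dots$. Then $K_l\in\mathcal P$ for $l<i$. Moreover, $K_i\equiv\Psi\pmod{\mathcal P}$, where $\Psi=F_i(p;v,v_1,\dots)$.

By (1.1) and (1.2), the coefficients of $\varepsilon^l$ with $l<i$ in the densities and fluxes lie in $\mathcal P$. At $\varepsilon=0$ the densities vanish. Let $r_k$ and $\vartheta_k$ be the coefficients of $\varepsilon^i$ in $\rho_k$ and $\theta_k$, and let $D^0$ be the derivative along $w_\tau=w_n$. Modulo $\mathcal P$ we have, for $k\le n-1$,
$$nr_k+\frac{\partial\Psi}{\partial w_{n-1-k}}\sim\vartheta_{k-n+1},\qquad D^0r_k=D\vartheta_k .$$

So for $j\ge1$ the function $g=\partial\Psi/\partial w_j$ satisfies
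$$(-D)^b\,\frac{\delta(D^0g)}{\delta v}\in\mathcal P.$$
By Lemma 3, the parts of $g$ of sufficiently large degree are trivial.

The case $j=0$ is needed only for $b=0$. Then $\Psi$ has weight less than $n$, so $\partial\Psi/\partial w_{n-1}$ is a function of $v$ alone. By the case $j=n-1$ it is a polynomial. Hence $r_0$ and $\vartheta_0$ lie in $\mathcal P$, and the same conclusion holds for $j=0$.

Thus, for large $s$, the symbol $\Psi_s$ vanishes on the hyperplane $\xi_1+\dots+\xi_{s-1}=0$. By symmetry it is divisible by $s$ distinct linear forms. Its degree is less than $n$, so $\Psi_s=0$ for large $s$.

Therefore $F_i$ is a polynomial in $u_b$ for every $p$. By Baire's theorem and analyticity, its degree is bounded uniformly in $p$. Induction on $i$ completes the step.

**Step 3. Lowering the type.**

Now $F$ is a polynomial in $u_b,\dots,u_{n-1}$. For each of its monomials $u_{j_1}\cdots u_{j_s}$ with $s\ge2$ put $m=\sum(j_i-b)$. Since $F_0=0$, we have $m<n-b$. Let
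$$\alpha=\min\frac{n-b-m}{s-1}>0,$$
with $\alpha=\infty$ if there are no such monomials. Under (2.9) the monomial acquires the factor $\varepsilon^{\,n-b-m-(s-1)\alpha}$. The linear and free terms acquire positive powers of $\varepsilon$.

If $b\ge1$ and $\alpha<1$, then for generic $p$ the limit is a nonlinear homogeneous equation with $0<\alpha<1$. This contradicts Lemma 5(b). Hence $\alpha\ge1$, which means that the equation has type $b-1$.

Repeating Steps 1–3, we reach $b=0$ with $F$ polynomial in $u,\dots,u_{n-1}$. If $\alpha=\infty$, the equation is linear, and a shift $u\to u+f(x)$ reduces it to (2.1).

**Step 4. The remaining case.**

If $\alpha<\infty$, then Lemma 5(b) gives $\alpha=1$, and the limit at $x_0$ is the equation of that lemma with $c=c(x_0)$. The function $c(x)$ is holomorphic, since $nc(x)$ is the coefficient of $uu_{n-1}$ in $F$. Near a point where $c\ne0$ we rescale $u$ to get $c=1$.

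Now $\rho_0=-u+f(x)$, so $C_0$ gives $K=DQ$. Give $u_j$ the weight $j+1$. Then $Q$ is a polynomial in the $u_j$, and it equals $(D+u)^n(1)$ up to terms of weight less than $n$.

Put $u=z_1/z$. By Lemma 2, the equation $z_t=zQ$ passes the test. It has type $0$ with $F_0=0$. By Step 2, its right side is a polynomial in $z,z_1,\dots$. This polynomial is homogeneous of degree one, so $zQ=\sum c_j(x)z_j$. We obtain (2.2). $\square$

## 3. The exact number of conditions

**Theorem 3.** *Let $n\ge4$ be even.*

(a) *The equation $u_t=u_n+uu_1$ passes the test of length $2n-3$ and fails the test of length $2n-2$. Hence $N(n)\ge2n-2$.*

(b) *Let $F$ be a polynomial in $u,\dots,u_{n-2}$ with coefficients depending on $x$. If equation (0.1) passes the test of length $2n-2$, then it is linear.*

(c) *$N(4)=6$. Every fourth order equation satisfying the first six conditions is point equivalent to (2.1) or (2.2) near a generic point.*

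The equation in (a) is the analogue of the fifth order example in [1, Section 3]. For $n=2$ the lower bound $2n-2$ is given by $u_t=u_2+u^2$, which has $\rho_0=0$ and $\rho_1=-u$.

### 3.1. Polynomial homogeneous equations

**Proposition 3.** *For polynomial $\Phi$ and $n\ge4$, statement $(P_N)$ holds with $N=2n-2$.*

*Proof.* Suppose that $\Phi\ne0$. As before, $\rho_k=Df_k$, $\theta_k=D_tf_k$ and $\rho_0=\theta_0=0$. We degenerate (1.2) twice and arrive at an algebraic identity.

**Step 1. Terms of highest degree.**

Put $v_1=v_2=\dots=0$ in (1.2). All total derivatives vanish, and the coefficient of $\lambda^0$ gives $a_0=0$. Thus every monomial of $\Phi$ contains some $v_j$ with $j\ge1$.

Let $\deg$ be the polynomial degree, and put
$$\mu=\max_j\frac{\deg a_j}{n-j}>0.$$
By the preceding remark, $\deg\Phi\le1+(n-1)\mu$. Let $\bar\Phi$ be the part of $\Phi$ of degree $1+(n-1)\mu$. It can depend only on $v$ and $v_1$. By homogeneity, either $\bar\Phi=0$ or $\bar\Phi=Cv^iv_1^\beta$ with $\beta\ge1$.

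Induction in (1.2) gives $\deg\rho_k\le(k+1)\mu$ and $\deg\theta_k\le(k+n)\mu$. Denote by $\bar\rho_k$, $\bar\theta_k$, $\bar a_j$ the parts of degrees $(k+1)\mu$, $(k+n)\mu$, $(n-j)\mu$. Put $\bar R=\lambda+\sum_{k\le2n-3}\bar\rho_k\lambda^{-k}$. The terms of (1.2) containing $D$ have lower degree, so
$$P(\bar R)=\lambda^n+\sum_{k\le n-2}\bar\theta_k\lambda^{-k}+O(\lambda^{1-n}),\qquad P(p)=p^n+\sum_{j=1}^{n-2}\bar a_jp^j. \tag{3.1}$$
Here $P\ne p^n$ and $\bar a_1=\partial\bar\Phi/\partial v_1$. Also $\bar\rho_k=D\bar f_k$, and $\bar\theta_k$ is the derivative of $\bar f_k$ along the flow $v_t=\bar\Phi$.

**Step 2. Leading terms in the highest derivative.**

By (3.1), the sets $\bar a_1,\dots,\bar a_{n-2}$ and $\bar\rho_1,\dots,\bar\rho_{n-2}$ are polynomial functions of each other. Let $v_q$ be the highest derivative occurring in them. Then $q\ge1$, because the $\bar\rho_k$ are total derivatives.

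The fluxes in (3.1) have order at most $q$. Hence all the $\bar\rho_k$ with $k\le2n-3$ have order at most $q$. Being total derivatives, they are affine in $v_q$. Let $l$ be the least index for which $\bar\rho_l$ depends on $v_q$. Then $1\le l\le n-2$. Let $g$ be the term of $\bar\rho_l$ linear in $v_q$.

Give $\lambda$ and $p$ the grade 1, give $v_q$ the grade $l+1$, and give the other variables the grade 0. The leading part of $\bar R$ is $\lambda+g\lambda^{-l}$. The polynomial $P$ has grade $n$; let $P_0$ be its leading part, and let $\gamma$ be the coefficient of $p$ in $P_0$.

- If $\bar\Phi=0$, then $\gamma=0$ and the fluxes in (3.1) vanish.
- If $q\ge2$, then $\gamma=0$. The fluxes are affine in $v_q$, so they do not contribute in grade $n$.
- If $q=1$ and $\bar\Phi\ne0$, then $\bar\theta_k=\bar\rho_k\bar a_1/\beta$, and $\bar\rho_k=0$ for $k<l$. Only $\bar\theta_l$ can contribute in grade $n$, and only if $\gamma\neq0$.

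In all cases
$$P_0(\lambda+g\lambda^{-l})=\lambda^n+\frac{\gamma g}{\beta}\lambda^{-l}+O(\lambda^{1-n}). \tag{3.2}$$
The middle term is absent if $\gamma=0$. If $\gamma\ne0$, then $(\beta-1)(l+1)=n-1$.

**Step 3. Identity (3.2) is impossible.**

For $p=\lambda+g\lambda^{-l}$, Lagrange's inversion formula gives
$$\lambda^n=p^n+\sum_{i\ge1}e_i\,g^ip^{\,n-(l+1)i},\qquad e_i=(-1)^i\,\frac ni\binom{n-1-li}{i-1}. \tag{3.3}$$
The coefficient $e_i$ vanishes exactly when $li<n<(l+1)i$.

Let $\gamma=0$. Since $P_0$ has no constant term, the series (3.3) contains none of the powers $p,\,1,\,p^{-1},\dots,p^{2-n}$. So $l+1$ does not divide $n$, and therefore $l\ge2$. Take $i=\lceil n/l\rceil$. Then $e_i\ne0$ and $(l+1)i>n$.

If $l\ge n/2$, then $i=2$ and $(l+1)i\le2n-2$. If $l<n/2$, then
$$(l+1)i\le(n+l-1)+n/2\le2n-2.$$
In both cases (3.3) contains a forbidden power.

Let $\gamma\ne0$. The number $m=\beta-1=(n-1)/(l+1)$ is odd. The coefficients of $p$ and $p^{-l}$ in (3.2) give
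$$\gamma=e_mg^m=(-1)^mng^m,\qquad e_{m+1}g^{m+1}+\frac{\gamma g}{m+1}=0.$$
Hence $\binom{m-l}{m}=1$. But $\binom{m-l}{m}=-\binom{l-1}{m}\le0$ for odd $m$. $\square$

### 3.2. Proof of Theorem 3

(a) Here $a_1=u$ and $a_0=u_1$. From (1.2) we find $\rho_k=0$ for $k<n-2$, and
$$\rho_{n-2}=-\frac un,\qquad \theta_{n-2}=-\frac1n\Big(u_{n-1}+\frac{u^2}{2}\Big).$$
For $n-1\le k\le2n-4$ the density $\rho_k$ is a constant multiple of $u_{k-n+2}$, so it is trivial. The next density satisfies
$$n\rho_{2n-3}\sim\theta_{n-2}-\binom n2\rho_{n-2}^2-u\rho_{n-2}\sim-\frac{n-2}{2n}\,u^2.$$
It is not conserved, because $D_t(u^2)\sim\pm2u_{n/2}^2$.

(b) Follow the proof of Proposition 2. All the homogeneous equations that arise, and their potential equations, are polynomial and do not contain the derivative of order $n-1$. No point transformation is needed in Step 1. So Proposition 3 can be used in place of $(P_N)$. Step 4 does not occur, since it requires $F$ to depend on $u_{n-1}$.

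(c) By Proposition 2 and part (a), it is enough to prove $(P_6)$ for $n=4$. For $\alpha>0$ this is Proposition 3. For $\alpha=0$ we have
$$\Phi=A(v)v_2^2+B(v)v_1^2v_2+C(v)v_1^4.$$
At any point $v_0$ the symbols are
$$\Phi_2=2A\xi_1^2\xi_2^2,\qquad \Phi_3=2A'\sum_{i<j}\xi_i^2\xi_j^2+2B\xi_1\xi_2\xi_3(\xi_1+\xi_2+\xi_3),$$
and
$$\chi=-\frac{A\xi_1\xi_2}{2\xi_1^2+3\xi_1\xi_2+2\xi_2^2}.$$

Relation (2.6) holds with $N=6$; its derivation does not require $A\ne0$. So $H=O(\xi^7)$ on the branch
$$\xi_3=1,\qquad \xi_{1,2}=\pm\xi+\tfrac14\xi^4+O(\xi^8)$$
of the curve $\Gamma$. Substituting this branch into (2.7), we obtain
$$H=(4A'-2B)\,\xi^2+(2A'-A^2)\,\xi^4-\Big(B+\tfrac34A^2\Big)\xi^6+O(\xi^7).$$
Therefore $B=2A'=A^2$ and $B=-\frac34A^2$, which gives $A=B=0$. Then $\rho_2=-Cv_1^3$, and its triviality gives $C=0$. $\square$
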